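# XX Spin Chains with Long-Range Correlated Random Couplings and Singlets of Fractional Brownian Motion

Claude

*Autonomous unpublished manuscript*

## Abstract

The exact ground state of the spin-1/2 XX chain is studied for random couplings whose staggered part has correlations decaying as $r^{-\gamma}$, $0<\gamma<1$. We prove that at every disorder strength its long-distance correlations are carried by singlets. These join paired extrema of a fractional Brownian motion of index $H=1-\gamma/2$. The mean longitudinal correlation, summed beyond distance $n$, is asymptotic to $-a_\gamma/(4n)$, so its decay exponent remains 2. The entropy of $L$ spins is asymptotic to $2a_\gamma\ln 2\,\ln L$, and the logarithm of the typical correlation is of order $-n^H$. The constant $a_\gamma$ depends only on $\gamma$ and vanishes like $\sqrt\gamma$. Long-range correlations thus change the strong-randomness fixed point but preserve the random-singlet structure.

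## 1. Introduction

Random exchange couplings are expected to drive a spin-1/2 chain into a random-singlet (RS) state, in which each spin has a single partner that may be far away [1,2]. For the XX chain with independent couplings, the strong-disorder renormalization group makes three predictions. The mean longitudinal correlation at odd distance $r$ is $-1/(12r^2)$ [2,3]. The typical one decays like $\exp(-\mathrm{const}\,r^{1/2})$ [2]. A block of $L$ spins has entropy $\frac13\ln2\,\ln L$ [4].

Takeda and Ichinose [5] asked what happens when the staggered part of the couplings, which is the mass of the low-energy Dirac fermions, has correlations $r^{-\gamma}$. They computed the density of states, the localization length and zero-energy wave functions numerically. From these they inferred that the RS state becomes unstable and that the spin correlations change at long distances, but they did not compute those correlations.

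Earlier, Rieger and Iglói [6] predicted critical exponents of the random Ising chain with such disorder through a mapping to fractional Brownian motion of index $H=1-\gamma/2$. Rodríguez-Laguna et al. [7] iterated the renormalization group numerically for another ensemble, in which the unstaggered part is correlated. We know of no rigorous treatment of the ground state with long-range correlated couplings.

In this paper we determine its large-scale structure directly on the lattice, without a renormalization ansatz. The result confirms the change of fixed point suggested in [5]. It also shows that the singlets and the mean decay exponent survive this change.

Describing the renormalization flow by extrema of a random potential is an idea from [8]. Rigorous versions for independent disorder exist for the low eigenstates of Sinai's walk [9] and for the random field Ising chain [10]. Small eigenvalues of hopping chains were related to oscillations of the potential in [11]. Our argument needs no independence or renewal structure. It combines deterministic trace-norm estimates with the monomer–dimer expansion [12].

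Section 2 defines the model and states the theorem. Section 3 treats the random potential, and Sec. 4 the Green function and low-energy states. Section 5 proves the theorem, and Sec. 6 discusses it.

## 2. Random spin chains and paired extrema

We consider

$$\mathcal H=\frac12\sum_{x\in\mathbb Z}J_x\,(S^+_xS^-_{x+1}+S^-_xS^+_{x+1}),\qquad J_x=g\big((-1)^xm_x\big).\tag{1}$$

The mass $m$ is a centered stationary Gaussian sequence with

$$\chi(r)=\mathbb E\,m_0m_r\sim c\,r^{-\gamma},\qquad c>0,\quad 0<\gamma<1 .$$

We assume that $\ln|g(m_0)|$ has moments of all orders and that $\mathbb E[m_0\ln|g(m_0)|]\neq0$. This covers the couplings $J+(-1)^xm_x$ of [5] for every $J>0$, as well as log-normal and binary couplings. The sequence $(J_x)$ is stationary. Rotations about the $z$ axis remove its signs, so we replace $J_x$ by $|J_x|$.

The Jordan–Wigner transformation gives free fermions with hopping matrix $h/2$, where $h_{x,x+1}=h_{x+1,x}=J_x$. Almost surely $\sum 1/J_x$ diverges on both half-lines, so $h$ is essentially self-adjoint. Its kernel has dimension at most two, and is therefore trivial by stationarity.

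Put $U=\operatorname{sgn}h$. The ground states of open chains of even length converge to the state with $\langle c_x^\dagger c_y\rangle=\frac12(\delta_{xy}-U_{xy})$. Wick's theorem gives

$$\langle S^z_xS^z_y\rangle=-\tfrac14U_{xy}^2\qquad(x\ne y),\tag{2}$$

which vanishes at even distances.

Let $S_L$ be the entropy of $A=[0,L)$, and let $\|\cdot\|_1$, $\|\cdot\|_2$ be the trace and Hilbert–Schmidt norms. Since $U^2=1$, the correlation matrix of $A$ has eigenvalues of the form $\frac12(1\pm\sqrt{1-\tau^2})$, one for each singular value $\tau$ of $1_AU1_{A^c}$. The binary entropy of such a number lies between $\tau^2\ln2$ and $\tau\ln2$ [13]. Hence

$$\|1_AU1_{A^c}\|_2^2\le S_L/\ln2\le\|1_AU1_{A^c}\|_1 .\tag{3}$$

Define the potential, interpolated linearly, and its rescaling by

$$V(0)=0,\qquad V(x+1)-V(x)=(-1)^x\ln J_x,\qquad f_n(t)=n^{-H}V(nt),$$

where $H=1-\gamma/2$.

For a continuous function $f$, call $s<t$ a *rising pair* if there are $s'<s$ and $t'>t$ such that

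$$f(s)=\min_{[s',t]}f,\qquad f(t)=\max_{[s,t']}f,\qquad f(s')>f(t),\qquad f(t')<f(s).$$

A *pair* is a rising pair of $f$ or of $-f$. Its *height* $|f(t)-f(s)|$ equals the oscillation of $f$ on $[s,t]$. These are the rainflow cycles of fatigue analysis [14]. The definition gives the following property.

**(P)** Moving in either direction from the upper endpoint of a pair of height $\Gamma$, the function descends by $\Gamma$ before exceeding its starting value. In the direction of the partner, it exceeds that value before descending by more than $\Gamma$. In particular, the upper endpoint determines the height.

Let $B$ be two-sided fractional Brownian motion of index $H$, and set

$$a_\gamma=\mathbb E\,\#\{\text{pairs }(s,t)\text{ of }B:\ 0\le s\le1,\ t-s>1\}.$$

**Theorem.** *We have $0<a_\gamma<\infty$, and the following statements hold for the chain (1).*

*(i) In law, for the vague topology on $\{s<t\}$,*

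$$-4\sum_{x<y}\langle S^z_xS^z_y\rangle\,\delta_{(x/n,\,y/n)}\ \longrightarrow\sum_{\text{pairs }(s,t)\text{ of }B}\delta_{(s,t)} .$$

*(ii) $\displaystyle\sum_{r>n}\mathbb E\langle S^z_0S^z_r\rangle\sim-\frac{a_\gamma}{4n}$.*

*(iii) $S_L/\ln L\to2a_\gamma\ln2$ in $L^1$.*

*(iv) Along odd $n$, the laws of $-n^{-H}\ln|\langle S^z_0S^z_n\rangle|$ are tight in $(0,\infty)$.*

*(v) There are $c,C>0$ such that $c\sqrt\gamma\le a_\gamma\le C\sqrt\gamma$ for all small $\gamma$.*

The predictions for independent couplings correspond to $H=1/2$ and $a=1/6$.

## 3. Long-range correlated potentials

Write $[V]_\Lambda=\sup_{s\ne t\in\Lambda}|V(t)-V(s)|/|t-s|^{1/2}$. For an interval $Q$ of sites, let

$$\omega(Q)=\max_{x\le z\text{ in }Q}\big(|V(z)-V(x)|-\ln J_{x-1}-\ln J_z\big).$$

Up to single-bond terms, this is the oscillation of $V$ on $Q$.

**Lemma 1.** *For some $\sigma>0$, $f_n\to\sigma B$ in law in $C(\mathbb R)$. For all $p\ge2$ and $\varepsilon>0$,*

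$$\big\|[V]_\Lambda\big\|_{L^p}\le C_p|\Lambda|^{H-1/2},\qquad \mathbb P\big(\omega(Q)\le\varepsilon|Q|^H\big)\le C_p(\varepsilon^p+|Q|^{-p}).\tag{4}$$

*Proof.* Write $\ln|g(u)|=c_0+c_1u+\phi(u)$, where $c_1\neq0$ and $\phi$ has Hermite rank at least two. The estimate in the proof of Theorem 1.1 of [15], which does not use summability of $\chi$, gives

$$\Big\|\sum_{x\in D}\phi(\pm m_x)\Big\|_{L^p}^2\le C_p\sum_{x,y\in D}\chi(x-y)^2$$

for finite arithmetic progressions $D$. Apply it separately to even and odd sites. It follows that the increment of $V$ over $n$ bonds is $c_1\sum m_x$ plus a remainder of $L^p$ norm $O(n^{H-\delta})$. Here $\delta>0$ because $2H>\max(1,2-2\gamma)$.

The Gaussian part has variance asymptotic to $\sigma^2n^{2H}$. This gives convergence of the finite-dimensional laws and the bound $C_pn^H$ on the $L^p$ norms of increments. Since $H>1/2$, Kolmogorov's criterion gives tightness and the first estimate.

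For the second, put $n=|Q|$ and take $k$ consecutive increments in $Q$, each of length $\lfloor(n-1)/k\rfloor$. Their Gaussian parts, divided by $n^H$, have a nonsingular limiting covariance, and hence a bounded joint density for large $n$. Outside an event of probability $O(n^{-p})$, their remainders and all the relevant $|\ln J_x|$ are at most $n^{H-\delta/2}$. The probability in (4) is thus at most $C_k(\varepsilon+n^{-\delta/2})^k+O(n^{-p})$. Take $k$ large. ∎

Call $[w_-,w_+]\ni0$ a *box of level $\lambda$* for $f$ if $f(w_\pm)=\pm\lambda$ and $|f|<\lambda$ in its interior. Call $f$ *generic* if it has three properties.

- **(G1)** For distinct local extremum points $t_i$ and nonzero integers $c_i$ with zero sum, $\sum c_if(t_i)\ne0$.
- **(G2)** The function is monotone on no interval, and no rational point is a local extremum.
- **(G3)** There are boxes of arbitrarily large level.

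**Lemma 2.** *Almost surely $\sigma B$ is generic. A prescribed number is almost surely not the height of a pair.*

*Proof.* Distinct local extrema are extrema over disjoint closed rational intervals $I_i$. Choose a smooth compactly supported $\varphi$ equal to 1 on $I_1$ and 0 on the others. Since $\varphi-\varphi(0)$ lies in the Cameron–Martin space, $B=\xi(\varphi-\varphi(0))+B'$ with $\xi$ a nondegenerate Gaussian variable independent of $B'$. The sum in (G1) is $c_1\xi$ plus a function of $B'$, so its law has no atoms. This proves (G1) and the claim about heights.

By (G1) the local extrema are countable, so stationarity of the increments shows that a fixed point is almost surely not one of them. Nowhere differentiability gives the rest of (G2).

A box of level 1 exists with positive probability, because $B$ has full support. The scaling map $\mathcal Rf=2^{-H}f(2\,\cdot)$ preserves the law of $B$. It is mixing, since $\operatorname{Cov}(B(s),\mathcal R^jB(t))\to0$. The ergodic theorem gives (G3). ∎

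## 4. Green functions and low-energy states

This section is deterministic. Let $G=(h-i\eta)^{-1}$ with $\eta>0$, and let $h_\Lambda$, $G_\Lambda$ refer to the chain restricted to $\Lambda$. The low-energy part of $U$ is

$$\Theta_\Gamma=\frac2\pi\int_0^{e^{-\Gamma}}\operatorname{Re}G\,d\eta=\frac2\pi\arctan\frac{e^{-\Gamma}}{h},\qquad \Theta_{-\infty}=U .$$

It satisfies $\|\Theta_\Gamma\|\le1$ and $\|h\Theta_\Gamma\|\le e^{-\Gamma}$.

For a finite interval, $Z_\Lambda=\det(\eta+ih_\Lambda)$ is a sum over coverings by monomers of weight $\eta$ and dimers of weight $J_x^2$. Cramer's rule gives, for $x\le z$,

$$G_\Lambda(x,z)=i(-i)^{z-x}J_x\cdots J_{z-1}\,\frac{Z_{\Lambda\cap(-\infty,x)}\,Z_{\Lambda\cap(z,\infty)}}{Z_\Lambda}.\tag{5}$$

Call $\Lambda$ *even* if it starts at an even site and ends at an odd one. Then $h_\Lambda$ has eigenvalues $\pm E_j$ with $0<E_1<E_2<\cdots$. Its eigenvectors are $(u_j\pm v_j)/\sqrt2$, with unit vectors $u_j$ on the even sites and $v_j$ on the odd sites. Listing the monomer positions gives

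$$\frac{Z_\Lambda(\eta)}{Z_\Lambda(0)}=\prod_j\Big(1+\frac{\eta^2}{E_j^2}\Big)=\sum_k\eta^{2k}\sum_{x_1<y_1<\dots<x_k<y_k}e^{2\sum_i[V(x_i)-V(y_i)]},\tag{6}$$

with $x_i$ even and $y_i$ odd. Let $M_k^\Lambda$ be the largest value of $\sum_{i\le k}[V(x_i)-V(y_i)]$. In both expansions the coefficient of $\eta^{2k}$ has at most $|\Lambda|^{2k}$ positive terms. Comparing the largest terms,

$$\Big|\sum_{j\le k}\ln(1/E_j)-M_k^\Lambda\Big|\le k\ln|\Lambda| .\tag{7}$$

**Lemma 3.** *The following bounds hold for $h$ and for its restrictions to intervals.*

*(a) Let $1_{<Q}$, $1_{>Q}$ project onto the sites to the left and right of $Q$. Then*

$$\|1_{<Q}G1_{>Q}\|_1\le\eta^{-2}\max(1,\eta^{-2})\,e^{-\omega(Q)}.$$

*Hence $\|1_{<Q}(\Theta_{\Gamma'}-\Theta_\Gamma)1_{>Q}\|_1\le e^{3\Gamma-\omega(Q)}$ for $\Gamma\ge0$ and $-\infty\le\Gamma'\le\Gamma$.*

*(b) If $x,z$ have equal parity and $D$ is the oscillation of $V$ between them, then*

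$$\|\Theta_\Gamma\delta_x\|\le e^{(-1)^x(V(x)-V(z))}+|z-x|^{1/2}e^{D-\Gamma}.$$

*Proof.* (a) Cover $[x,z]$ using all its even bonds, or all its odd bonds. Each covering has at most two monomers, so

$$Z_{[x,z]}\ge\min(1,\eta^2)\,e^{|V(z)-V(x)|}J_x\cdots J_{z-1}.$$

Also $Z_\Lambda$ is at least the product of the partition functions of the three pieces of $\Lambda$. Thus (5) gives $|G(x,z)|\le\max(1,\eta^{-2})e^{-|V(z)-V(x)|}$. The bound passes to infinite intervals by strong resolvent convergence.

The resolvent identity at the bonds $x-1$ and $z$ gives

$$1_{<x}G1_{>z}=J_{x-1}J_z\,G(x,z)\,(G_{<x}\delta_{x-1})(G_{>z}\delta_{z+1})^T .$$

Both vectors have norm at most $1/\eta$. Optimize over $x\le z$ in $Q$, and then integrate over $\eta\ge e^{-\Gamma}$.

(b) Iterate $\delta_x=J_x^{-1}h\delta_{x+1}-J_x^{-1}J_{x+1}\delta_{x+2}$, or its mirror image. The result is

$$\delta_x=h\psi\pm e^{(-1)^x(V(x)-V(z))}\delta_z,$$

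where $\psi$ is supported between $x$ and $z$ and $|\psi|\le e^D$. Now apply $\Theta_\Gamma$. ∎

**Lemma 4.** *If $\Lambda$ is even and $\Gamma\ge4\ln|\Lambda|$, then*

$$\|1_\Lambda\Theta_\Gamma\|_1\le3+32\,[V]_\Lambda^2|\Lambda|/\Gamma^2 .$$

*Proof.* Let $k$ be the number of $E_j\le e^{-\Gamma/2}$. By (7) and Cauchy–Schwarz,

$$k\Gamma/4\le M_k^\Lambda\le[V]_\Lambda\sqrt{k|\Lambda|},$$

so $k\le16[V]_\Lambda^2|\Lambda|/\Gamma^2$.

Let $\Pi$ be the spectral projection of $h_\Lambda$ onto $|E|>e^{-\Gamma/2}$. We have $1_\Lambda h=h_\Lambda1_\Lambda+W$ with $W$ of rank two, and therefore

$$\Pi1_\Lambda\Theta_\Gamma=h_\Lambda^{-1}\Pi1_\Lambda h\Theta_\Gamma-h_\Lambda^{-1}\Pi W\Theta_\Gamma .$$

The first term has norm at most $e^{-\Gamma/2}$. So at most $2k+2$ singular values of $1_\Lambda\Theta_\Gamma$ exceed $e^{-\Gamma/2}$. There are at most $|\Lambda|$ nonzero singular values, and none exceeds 1. ∎

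Now consider a sequence of coupling configurations for which $f_n\to f$ locally uniformly, with $f$ generic. Write $nI$ for the sites $x$ with $x/n\in I$. For bounded intervals $I$,

$$\max_{x\in nI}|\ln J_x|=o(n^H),\qquad n^{-H}\omega(nI)\to\operatorname{osc}_If .$$

**Lemma 5.** *Fix a box, and let $\Lambda$ be an even interval with ends within distance 2 of $nw_\pm$. The pairs of $f$ inside the box can be listed with heights $\Gamma_1>\Gamma_2>\cdots\to0$. For each fixed $k$,*

$$n^{-H}\ln(1/E_k)\to\Gamma_k .$$

*After rescaling space by $n$, the probability measures $u_k^2$ and $v_k^2$ converge to point masses at the upper and lower endpoints of the $k$th pair.*

*Proof.* **The variational problem.** Let $M_k$ be the maximum of $\sum_{i\le k}[f(w_{2i-1})-f(w_{2i})]$ over

$$w_0=w_-\le w_1\le\dots\le w_{2k}\le w_{2k+1}=w_+ .$$

By (G2), inserting a small rise or fall always increases the sum, so $\Gamma_k:=M_k-M_{k-1}>0$. The points $w_0,\dots,w_{2k+1}$ of a maximizer are therefore distinct, since otherwise a term could be dropped or two terms merged. Moving one point at a time shows that, for $1\le i\le 2k$,

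$$w_i\text{ maximizes }(i\text{ odd})\text{ or minimizes }(i\text{ even})\ f\text{ on }[w_{i-1},w_{i+1}].\tag{8}$$

By (G1), the maximizer $X_k=\{w_1,\dots,w_{2k}\}$ is unique. Also $\Gamma_{k+1}\ne\Gamma_k$, because a point of $X_{k+1}\setminus X_k$ has a nonzero coefficient in $M_{k+1}-2M_k+M_{k-1}$. Uniform continuity gives $M_k=o(k)$.

**Eigenvalues.** Since $n^{-H}M_k^\Lambda\to M_k$, (7) gives $n^{-H}\ln(1/E_k)\to\Gamma_k$. Hence the $\Gamma_k$ decrease strictly, and they tend to zero.

**Eigenvectors.** Take $\eta=e^{-\alpha n^H}$ with $\Gamma_{k+1}<\alpha<\Gamma_k$, and normalize the weights of the coverings to a probability measure. By (6), half the number of monomers is a sum of independent Bernoulli variables with means $p_j=\eta^2/(\eta^2+E_j^2)$. The eigenvalue asymptotics give

$$\sum_{j\le k}(1-p_j)+\sum_{j>k}p_j\to0 .$$

So there are $2k$ monomers with probability tending to one, and their mean number also tends to $2k$.

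There are at most $|\Lambda|^{2k}$ coverings with $2k$ monomers. Those not within $\varepsilon n$ of $nX_k$ have weights smaller than the largest by a factor $e^{-c_\varepsilon n^H}$, because the maximizer is unique. The monomer density thus converges to unit masses on $X_k$, with even sites at the maxima and odd sites at the minima.

By (5), this density equals

$$\eta\operatorname{Im}G_\Lambda(x,x)=\sum_jp_j\big(u_j(x)^2+v_j(x)^2\big).$$

Therefore $\sum_{j\le k}u_j^2$ converges to unit masses on the maxima in $X_k$, and $\sum_{j\le k}v_j^2$ to unit masses on the minima. Subtract the same statements for $k-1$. Positivity forces $X_{k-1}\subset X_k$, and $u_k^2$, $v_k^2$ concentrate at the two new points.

**Identification of the pairs.** Maxima and minima alternate in both $X_{k-1}$ and $X_k$, so the new points $s<t$ are consecutive in $X_k$. Their outer neighbors $s',t'$ are consecutive in $X_{k-1}\cup\{w_\pm\}$. By (8), (G1) and the definition of a box, $f(s)$ and $f(t)$ lie strictly between $f(s')$ and $f(t')$. Together with (8) for $X_k$, this shows that $(s,t)$ is a pair. Its height is $M_k-M_{k-1}$.

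Conversely, let $t$ be the upper endpoint of a pair of height $\Gamma$ inside the box. Suppose $t\notin X_k$, so that $t\in(w_i,w_{i+1})$ for some $i$. At the end of this interval with odd index, $f$ exceeds $f(t)$. By (P), $f$ descends by $\Gamma$ on the way there. Inserting $t$ and the bottom of this descent gives $\Gamma_{k+1}\ge\Gamma$.

Since $\Gamma_k\to0$, the point $t$ lies in some $X_k\setminus X_{k-1}$. By (P) and (G1), the given pair is the $k$th one. ∎

## 5. Spin correlations and entanglement entropy

We first pass from the box to the infinite chain. Define

$$T(\Gamma,\Gamma')=\|1_{<0}(\Theta_\Gamma-\Theta_{\Gamma'})1_{\ge0}\|_1 .$$

Let $N(\lambda)$ count the pairs of $f$ with $s<0<t$ and height in $(1,\lambda)$.

**Proposition 6.** *Let $f_n\to f$ as above. Let $I<I'$ be disjoint compact intervals with rational endpoints, and suppose that neither 1 nor $\lambda>1$ is a height. Then*

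$$\|1_{nI}U1_{nI'}\|_2^2\to\#\{\text{pairs in }I\times I'\},\qquad T(n^H,\lambda n^H)\to N(\lambda).\tag{9}$$

*Proof.* We claim that for any compact interval $I$, any $\alpha>0$ that is not a height, and every sufficiently large box,

$$\Big\|1_{nI}\Big(\Theta_{\alpha n^H}-\sum_{k:\,\Gamma_k>\alpha}(u_kv_k^T+v_ku_k^T)\Big)\Big\|_1\to0 .\tag{10}$$

Choose a first box containing $I$, of level $\lambda_0>\max_I|f|$, and choose $\beta>\max(\alpha,2\lambda_0)$. Apply Lemma 3(b) with $z$ at the right end of this box for even $x$, and at its left end for odd $x$. It gives $\|\Theta_{\beta n^H}\delta_x\|\le e^{-cn^H}$ for all $x\in nI$. Summing over $x$, we get $\|1_{nI}\Theta_{\beta n^H}\|_1\to0$. The same holds for the chain restricted to any larger box.

Let $\Lambda$ correspond to any box of level $\lambda_1>\lambda_0+4\beta$. Apply the resolvent identity at its two boundary bonds, and Lemma 3(a) to the gaps between $nI$ and its end sites. This gives

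$$\int_{e^{-\beta n^H}}^\infty\|1_{nI}(G-G_\Lambda)\|_1\,d\eta\le e^{(4\beta-\lambda_1+\lambda_0+o(1))n^H}\to0 .$$

So in (10) we may replace $\Theta_{\alpha n^H}$ by its version on $\Lambda$, namely

$$\sum_k\frac2\pi\arctan\big(e^{-\alpha n^H}/E_k\big)\,(u_kv_k^T+v_ku_k^T).$$

By Lemma 5 and the ordering of the $E_k$, each coefficient is within $e^{-cn^H}$ of the indicator of $\Gamma_k>\alpha$, uniformly in $k$. There are $O(n)$ terms, so (10) follows.

For the first limit in (9), take $3\alpha$ smaller than the oscillation of $f$ between $I$ and $I'$. Lemma 3(a) allows us to replace $U$ by $\Theta_{\alpha n^H}$, and every pair in $I\times I'$ has height above $\alpha$. By (10) and Lemma 5, the block is, up to $o(1)$ in trace norm, a sum of operators $u_kv_k^T$ or $v_ku_k^T$, one for each such pair. This sum is a partial isometry. Its trace norm and its squared Hilbert–Schmidt norm both equal the number of terms.

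For the second limit, choose an integer $K$ with $\operatorname{osc}_{[-K,0]}f>3\lambda$. By Lemma 3(a), the rows to the left of $-nK$ are negligible. Every pair counted by $N(\lambda)$ has $s>-K$. Apply (10) with $\alpha=1$ and $\alpha=\lambda$, and argue in the same way. ∎

We return to the random chain.

**Lemma 7.** *For large $n$, both sequences in (9) are bounded in every $L^p$.*

*Proof.* Let $Q$ be the gap between $nI$ and $nI'$. Let $\Lambda\supset nI$ be even, of length $O(n)$, and put $\Gamma=\omega(Q)/3$. If $\Gamma\ge4\ln|\Lambda|$, Lemmas 3(a) and 4 give

$$\|1_{nI}U1_{nI'}\|_2^2\le\|1_{nI}U1_{nI'}\|_1\le4+288\,[V]_\Lambda^2|\Lambda|/\omega(Q)^2 .$$

By (4), this has bounded moments on that event. The complementary event has probability $O(n^{-p})$ for every $p$, and there the norm is $O(n)$.

For the second sequence, let $\Lambda_k=[0,2kn-1]$, and let $K$ be the first $k$ with $\omega(\Lambda_k)\ge3\lambda n^H$. By (4), $\mathbb P(K>k)\le C_pk^{-p}$ for every $p$. If $K\le n$, apply Lemma 3(a) to the columns beyond $\Lambda_K$ and Lemma 4 to those in $\Lambda_K$. This gives

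$$T(n^H,\lambda n^H)\le7+64\,[V]_{\Lambda_K}^2|\Lambda_K|\,n^{-2H}.$$

With a fixed $k$ in place of $K$, the right side has $L^p$ norm $O(k^{2H})$. Cauchy–Schwarz and summation over $k$ bound its moments.

Finally, $1_{<0}G1_{\ge0}$ has rank one, and

$$\|1_{<0}G1_{\ge0}\|_1\le\min(\eta^{-1},J_{-1}\eta^{-2}).\tag{11}$$

Thus always $T(n^H,\lambda n^H)\le\lambda n^H$, which handles the event $K>n$. ∎

By Lemmas 1 and 2 and Skorokhod's representation theorem, we may assume that $f_n\to f=\sigma B$ almost surely, with $f$ generic. The pairs of $\sigma B$ are those of $B$.

**Proof of (i) and (ii).** Statement (i) follows from (2) and the first limit in (9). By Lemma 7 the mean measures also converge, and the limiting mean measure is locally finite. It is invariant under translations and dilations, so it is a multiple of $ds\,dt/(t-s)^2$. By definition the multiple is $a_\gamma$, which is therefore finite.

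Evaluate the mean measures on $\{0\le s<1,\ 1<t-s\le2\}$. By stationarity,

$$n\sum_{n<r\le2n}\mathbb E\,U_{0r}^2\to a_\gamma/2 .$$

Summing over dyadic blocks gives

$$n\sum_{r>n}\mathbb E\,U_{0r}^2\to a_\gamma .\tag{12}$$

It remains to show that $a_\gamma>0$. Let $N_*$ count the pairs with $s<0<t$ and $1<t-s<2$, so that $\mathbb EN_*=a_\gamma\ln2$. Let $\zeta$ be piecewise linear through $(-2,2)$, $(-\frac34,-1)$, $(\frac34,1)$ and $(2,-2)$. If a function is within $1/20$ of $\zeta$ on $[-2,2]$, its minimizer on $[-2,0]$ and its maximizer on $[0,2]$ form such a pair. Since $B$ has full support, $a_\gamma>0$. ∎

**Proof of (iii).** By (3) and (12),

$$\frac{\mathbb ES_L}{\ln2}\ge2\sum_{k=0}^{L-1}\sum_{r>k}\mathbb E\,U_{0r}^2\sim2a_\gamma\ln L .\tag{13}$$

For the upper bound we first compute $\mathbb EN(\lambda)$. To each pair with $s<0<t$ assign the coordinates $\ln(t-s)$ and $\ln(\text{height})-H\ln(t-s)$. By self-similarity, their mean measure is invariant under shifts of the first coordinate. Its mass is $a_\gamma$ per unit length in that coordinate. Hence

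$$\mathbb EN(\lambda)=\kappa:=a_\gamma H^{-1}\ln\lambda .$$

Take $\lambda=2^{iH}$ with $i$ an integer. Then $N(\lambda)$ is an ergodic sum of $i$ terms for the map $\mathcal R$. Therefore $\mathbb E|N(\lambda)-\kappa|=o(\ln\lambda)$ as $i\to\infty$.

Let $j_L$ be the least $j$ with $\lambda^j\ge L^H$, and decompose

$$U=(U-\Theta_1)+\sum_{0\le j<j_L}(\Theta_{\lambda^j}-\Theta_{\lambda^{j+1}})+\Theta_{\lambda^{j_L}} .$$

The first term contributes $O(1)$ to $\mathbb E\|1_AU1_{A^c}\|_1$, by (11). So does the last, by Lemma 4 and (4). Each middle term contributes at most two trace norms, one for each end of $A$, both distributed as $T(\lambda^j,\lambda^{j+1})$. Since $2j_L\kappa=2a_\gamma\ln L+O(1)$, (3) gives

$$\mathbb E\Big(\frac{S_L}{\ln2}-2a_\gamma\ln L\Big)_+\le C_\lambda+2\sum_{j<j_L}\mathbb E\big(T(\lambda^j,\lambda^{j+1})-\kappa\big)_+ .$$

By Proposition 6 and Lemma 7 with $n=2^{ij}$, the summands tend to $\mathbb E(N(\lambda)-\kappa)_+$. Divide by $\ln L$, let $L\to\infty$, and then let $i\to\infty$. The left side is thus $o(\ln L)$. Together with (13), this proves convergence in $L^1$. ∎

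**Proof of (iv).** Put $\alpha=\frac14\operatorname{osc}_{[0,1]}f$. Lemma 3(a) gives

$$|U_{0n}|\le e^{-(\alpha-o(1))n^H}+\|\Theta_{\alpha n^H}\delta_0\| .$$

By (G2) there is a $t$ with $f(t)>0$ such that $f$ oscillates by less than $\alpha$ between 0 and $t$. Lemma 3(b), with $z$ even and near $nt$, gives $\limsup n^{-H}\ln|U_{0n}|<0$.

For odd $n$, (5) shows that $G(0,n)$ is real, with a sign independent of $\eta$. Let $D=\operatorname{osc}_{[0,n]}V$ and $\eta\le e^{-D}/(n+1)$. By (6),

$$Z_{[0,n]}\le2Z_{[0,n]}(0)=2e^{V(n)}J_0\cdots J_{n-1}.$$

Replacing a dimer on bond $x$ by two monomers multiplies the weight by $\eta^2/J_x^2$. Doing this at the bonds $-1$ and $n$ in (5) yields

$$|G(0,n)|\ge\tfrac12e^{-D}(1+J_{-1}^2/\eta^2)^{-1}(1+J_n^2/\eta^2)^{-1}.$$

Integration over these $\eta$ gives $\liminf n^{-H}\ln|U_{0n}|\ge-6\operatorname{osc}_{[0,1]}f$. Both bounds hold almost surely, and (2) gives (iv). ∎

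**Proof of (v).** The generalized derivative of $B$ has covariance $b|r|^{-\gamma}$, with $b=H(2H-1)$. The function $(|r|^{-\gamma}-6^{-\gamma})_+$ is positive definite by Pólya's criterion. On $[-3,3]$ we can therefore write

$$B(t)/\sqrt\gamma=F(t)=\xi t+Y(t),$$

with independent centered Gaussian $\xi$ and $Y$. Here $\xi$ has variance $b6^{-\gamma}/\gamma$, and $Y'$ has covariance $b\gamma^{-1}(|r|^{-\gamma}-6^{-\gamma})_+$.

For $\gamma\le1/4$, the last covariance is at most $C|r|^{-1/2}$. So the Hölder seminorm $[Y]=[Y]_{[-3,3]}$ has uniformly bounded moments. As $\gamma\to0$, $Y$ converges in law to the process whose derivative has covariance $\ln_+(6/|r|)$. The Fourier transform of this kernel, $2\,\mathrm{Si}(6k)/k$, is positive. The limit thus has nondegenerate increments and full support.

For the lower bound, require $|\xi|<1/80$ and $|Y-\zeta|<1/40$ on $[-2,2]$. This has probability at least $c\sqrt\gamma$ and forces $N_*\ge1$.

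For the upper bound, assume $\xi\ge0$ by reflection. Every pair counted by $N_*$ lies in $(-2,2)$ and has height at least

$$\Gamma_*=\min\big(\operatorname{osc}_{[-1/2,0]}F,\ \operatorname{osc}_{[0,1/2]}F\big).$$

A fall of $F$ over a distance $d$ is at most $[Y]\sqrt d$. By (P), there is a fall of at least $\Gamma_*$ between any two upper endpoints. Hence $N_*\le1+4[Y]^2/\Gamma_*^2$. If $\xi>4[Y]$, then $\Gamma_*>[Y]$ and $F(t+1)>F(t)$ for $|t|<2$, so (P) gives $N_*=0$.

Use five nondegenerate increments in each of the two intervals defining $\Gamma_*$. This gives $\mathbb P(\Gamma_*\le\varepsilon\mid\xi)\le C\varepsilon^5$, uniformly in $\xi$ and small $\gamma$. So $\mathbb E[\Gamma_*^{-4}\mid\xi]\le C$. Cauchy–Schwarz and the moment bounds for $[Y]$ now give

$$\mathbb E[N_*\mid\xi]\le C(1+|\xi|)^{-2}.$$

The density of $\xi$ is at most $C\sqrt\gamma$, and therefore $a_\gamma\ln2=\mathbb EN_*\le C\sqrt\gamma$. ∎

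## 6. Conclusion and discussion

We have shown that the XX chain with a long-range correlated mass has an RS ground state at large scales, for every $0<\gamma<1$ and every disorder strength. Each long pair of the limiting potential carries exactly the correlation $-1/4$ of one singlet. By Lemma 5, a singlet of length of order $n$ has energy $\exp(-\mathrm{const}\,n^H)$, with a random constant.

The instability proposed in [5] can now be stated precisely. The stretched-exponential exponent changes from $1/2$ to $1-\gamma/2$, in agreement with the scaling of [6]. The effective central charge is $6a_\gamma\ln2$. It is independent of the microscopic law of the couplings and tends to zero as $\gamma\to0$. This supports the qualitative picture in [5] that a smooth mass suppresses long singlets. The exponent of the mean correlation does not change, because translation and dilation invariance force the singlet density $ds\,dt/(t-s)^2$ for every $H$.

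Some questions remain open. Statement (ii) gives $\mathbb E\langle S^z_0S^z_r\rangle\simeq-a_\gamma/(2r^2)$ at odd $r$ only after averaging over windows $n<r\le(1+\varepsilon)n$. We have not proved the limit at each individual distance. We have no closed formula for $a_\gamma$, and we have shown that it differs from $1/6$ only for small $\gamma$. The argument uses free fermions and does not treat transverse correlations, Heisenberg chains or ladders.
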